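# Almost bounded Collatz orbits: a power saving beyond the entropy exponent

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that, uniformly in $X$ and $N_0$, all but $O(XN_0^{-0.076})$ integers $N\le X$ have a Collatz iterate at most $N_0$ within $O(\log N)$ steps. In particular, $O(X^{0.924})$ integers up to $X$ have infinite stopping time. The classical bound for this count is $O(X^{0.94995\ldots})$, which is the limit of arguments that use only the first $\log_2X$ parities of an orbit. We control longer parity sequences by combining the $p$-adic Subspace Theorem with a sixth-moment inequality.

## 1. Introduction

Let $\mathrm{Col}(N)=3N+1$ for odd $N$ and $\mathrm{Col}(N)=N/2$ for even $N$. Let $\mathrm{Col}_{\min}(N)$ be the least element of the orbit of a positive integer $N$. We also use the map $T$ given by $T(N)=(3N+1)/2$ for odd $N$ and $T(N)=N/2$ for even $N$. It has the same orbit minima.

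### Known results

Tao [12] proved that if $f(N)\to\infty$, then $\mathrm{Col}_{\min}(N)<f(N)$ on a set of logarithmic density one. Quantitatively, the set where $\mathrm{Col}_{\min}(N)>N_0$ has upper logarithmic density $O((\log N_0)^{-c})$ for some $c>0$.

Inselmann [5] proved $\mathrm{Col}_{\min}(N)\le N^\theta$ for each $\theta>0$ in natural density, with a power-saving exceptional set. Mazur [8] proved Tao's theorem in natural density, with a logarithmic bound on the number of steps. Nashida [9] obtained a power saving in the barrier, uniform in the endpoint. This is an estimate
$$\#\{N\le X:\mathrm{Col}_{\min}(N)>N_0\}\ll XN_0^{-c}\tag{1}$$
with some $c>0$.

I know [8] and [9] through the account of Petojević and Tamura [10], which does not give the value of $c$. There is, however, a classical benchmark. Taking $N_0=X/2$ and summing dyadically, (1) with $c<1$ implies that $O(X^{1-c})$ integers $N\le X$ have *infinite stopping time*, meaning $\mathrm{Col}_{\min}(N)=N$. To my knowledge, the best exponent known even for this special case is the entropy exponent
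$$c_{\rm ent}=1-\mathsf H(\log_32)=0.05004\ldots$$
of Lagarias [6, Theorems D and F], which builds on Terras [13] and Everett [2]. Here $\mathsf H$ is the binary entropy. The same exponent appears in December 2026 in [10, §4]. There the exceptional set for the threshold $N^\theta$ is bounded by $O(X^{\mathsf H(\theta\log_32)})$ for $\log_43<\theta\le1$.

### New results

**Theorem 1.** There is an absolute constant $C$ such that, for all real $X,N_0\ge1$,
$$\#\{N\le X:\ \mathrm{Col}^t(N)>N_0\text{ for all }0\le t\le10^{12}\log N\}\le CXN_0^{-0.076}.$$

Thus (1) holds with $c=0.076>\frac32c_{\rm ent}$. Natural density, logarithmic time and the existence of some power saving were known. The new feature is an exponent beyond $c_{\rm ent}$, valid in the whole range of $X$ and $N_0$.

Throughout, put $\delta=10^{-5}$ and
$$S=\{m\ge1:\ T^t(m)\ge m^{1-\delta}\text{ for all }0\le t\le10^6\log m\}.$$
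The main step is the following.

**Theorem 2.** $\#(S\cap[1,X])\ll X^{0.9239}$.

**Corollary 3.**

(a) If $f(N)\to\infty$, then $\mathrm{Col}_{\min}(N)<f(N)$ on a set of natural density one.

(b) For $0<\theta\le1$ we have $\#\{N\le X:\mathrm{Col}_{\min}(N)\ge N^\theta\}\ll X^{1-0.076\theta}$. In particular, $O(X^{0.924})$ integers up to $X$ have infinite stopping time.

(c) A divergent $T$-orbit has $O(X^{0.924})$ elements in $[1,X]$. So does the union of all $T$-cycles.

Part (a) is known [8]. Part (b) improves the bound of [10, §4] for every $\theta$ in its range. The sparsity of a single orbit was studied by Garcia and Tal [4]. Our constants are ineffective, because we use the Subspace Theorem.

### Method and credits

For $m\le2^n$ the first $n$ parities are equidistributed, and this gives $c_{\rm ent}$. We use about $12n/7$ parities. We cut the orbit into boundedly many pieces, whose additive offsets satisfy one linear congruence. The Subspace Theorem shows that any collection of pieces of total length $n$ nearly determines the rest. Cauchy–Schwarz and Hölder's inequality then reduce the count to a sixth moment for a single piece. This proves Theorem 2 (§§3–4).

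The Diophantine step descends from Mahler's work on $(3/2)^n$ [7]. The Cauchy–Schwarz splitting resembles the treatment of MDS codes in [1].

In §5 a first-passage count gives Theorem 1 with an extra factor $(\log X)^3$. I recall a count of this kind from a preprint of Shaik [11] and claim no novelty for it. In §6 we remove the extra factor using Tao's Fourier estimate. That section adapts [12, §6]. Related renewal equations for invariant sets appear in [10, §5].

Implied constants are absolute unless a subscript indicates otherwise. We write $e(x)=e^{2\pi ix}$, and $\log$ is the natural logarithm.

## 2. Preliminaries and cited results

### Parity sequences

Extend $T$ to $\mathbb Z$. Let $j_k(x)$ be the number of odd terms among $x,T(x),\dots,T^{k-1}(x)$. The parities of these terms depend only on $x\bmod2^k$ [2, 13]. If the odd terms occur at times $p_1<\dots<p_j$, then by induction
$$2^kT^k(x)=3^jx+D,\qquad D=\sum_{r=1}^j3^{j-r}2^{p_r}.\tag{2}$$
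Let $\mathcal D(k,j)$ be the set of offsets $D$ arising in this way. We have $x\equiv-3^{-j}D\pmod{2^k}$, and $x\bmod 2^k$ determines $D$. Hence the elements of $\mathcal D(k,j)$ are distinct modulo $2^k$.

For $x\ge1$ we also have
$$T^t(x)=\frac{3^{j_t(x)}}{2^t}\,x\prod_{\substack{0\le r<t\\T^r(x)\text{ odd}}}\Big(1+\frac1{3T^r(x)}\Big).\tag{3}$$

### The Diophantine input

For a nonzero integer $x$, let $[x]$ be its largest positive divisor coprime to $6$. The following consequence of the Subspace Theorem is Corollary 1 of Evertse [3], for the primes $2$ and $3$. The finitely many exceptional tuples are absorbed into the constant.

**Theorem A.** Let $r\ge1$ and $0<\eta<1$. There is $c(r,\eta)>0$ with the following property. Suppose that $x_0,\dots,x_r$ are integers with greatest common divisor $1$ and sum $0$, and that no proper nonempty subsum vanishes. Then
$$\prod_i[x_i]\ge c(r,\eta)\max_i|x_i|^{1-\eta}.$$

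### Results of Tao

For odd $N\ge1$, let $\mathrm{Syr}(N)$ be the odd part of $3N+1$. For a tuple $a=(a_1,\dots,a_n)$ of positive integers, put $|a|=\sum a_i$ and
$$F_n(a)=\sum_{i=1}^n3^{n-i}2^{-(a_i+\dots+a_n)}\in\mathbb Z[\tfrac12]\cap[0,3^n].$$
Elements of $\mathbb Z[\frac12]$ are reduced modulo powers of $3$ in the usual way.

Say that $N$ has *valuation vector* $a$ if its first $n$ Syracuse steps divide by $2^{a_1},\dots,2^{a_n}$. By [12, Lemma 2.1], this holds exactly when $3^n2^{-|a|}N+F_n(a)$ is an odd integer, which then equals $\mathrm{Syr}^n(N)$. By [12, Lemma 6.2], the map $F_n$ is injective.

Let $\mathbf a_1,\mathbf a_2,\dots$ be independent, with $\mathbb P(\mathbf a_i=a)=2^{-a}$ for $a\ge1$. Put
$$\mathbf s_n=\mathbf a_1+\dots+\mathbf a_n,\qquad \mathbf Z_n=F_n(\mathbf a_n,\dots,\mathbf a_1)=\sum_{i=1}^n3^{i-1}2^{-\mathbf s_i}.$$

**Theorem B** ([12, §7.1]). Let $n\ge2$ be even, let $3\nmid\xi$, and put $\mathbf b_i=\mathbf a_{2i-1}+\mathbf a_{2i}$. For every $A>0$,
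$$\mathbb E\,\Big|\,\mathbb E\big(e(\xi(\mathbf Z_n\bmod3^n)/3^n)\mid\mathbf b_1,\dots,\mathbf b_{n/2}\big)\Big|\ll_An^{-A}.$$

In Tao's notation the conditional expectation is $\prod_jf(3^{2j-2}2^{-\mathbf b_{[1,j]}},\mathbf b_j)$. His Lemma 7.2 and Proposition 7.3 bound the expectation of its absolute value by $O_A(n^{-A})$.

Since $\mathbf s_n=\sum\mathbf b_i$, Theorem B gives, uniformly in $l$,
$$\mathbb E\big(e(\xi(\mathbf Z_n\bmod3^n)/3^n)\,1_{\mathbf s_n=l}\big)\ll_An^{-A}\qquad(n\text{ even},\ 3\nmid\xi).\tag{4}$$

## 3. A moment bound and a rigidity lemma

Put
$$\lambda=3^{5/12},\qquad\Theta=(1+\lambda^2)^6+(2\lambda)^6=1832.12\ldots+997.66\ldots<2830<2^{11.4666}.$$
Let $\rho_{k,j}(E)$ be the number of pairs $D,D'\in\mathcal D(k,j)$ with $D-D'=E$.

**Lemma 4.** $\displaystyle\sum_{E\in\mathbb Z}\rho_{k,j}(E)^6\le3^{-5j}\Theta^k$.

*Proof.* Let $\mathcal F_k$ be the family of functions $x\mapsto\lambda^{j_k(\alpha x+\beta)}$ on $\mathbb Z/2^k\mathbb Z$, where $\alpha,\beta\in\mathbb Z$ and $\alpha$ is odd. Write $(u\star v)(z)=\sum_xu(x+z)v(x)$. We claim that
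$$\sum_{z\bmod2^k}(u\star v)(z)^6\le\Theta^k\qquad(u,v\in\mathcal F_k).\tag{5}$$

This is trivial for $k=0$. Let $k\ge1$. For an integer $r$, let $b\in\{0,1\}$ be the parity of $\alpha r+\beta$. Then
$$T(\alpha(2x+r)+\beta)=3^b\alpha x+T(\alpha r+\beta).$$
Hence $u(2x+r)=c_ru_r(x)$, where $u_r\in\mathcal F_{k-1}$ and $c_r$ alternates between $1$ and $\lambda$ as $r$ increases. Likewise $v(2x+r)=d_rv_r(x)$. For $r\in\{0,1\}$ we get
$$(u\star v)(2z+r)=c_rd_0\,(u_r\star v_0)(z)+c_{r+1}d_1\,(u_{r+1}\star v_1)(z).$$
The sum $c_rd_0+c_{r+1}d_1$ equals $1+\lambda^2$ for one value of $r$ and $2\lambda$ for the other. The triangle inequality in $\ell^6$ and induction now give (5).

Take $u(x)=\lambda^{j_k(\alpha x)}$ with $\alpha\equiv-3^{-j}\pmod{2^k}$. Then $u=\lambda^j$ on $\mathcal D(k,j)$, whose elements are distinct modulo $2^k$. So
$$\sum_{E\equiv z\ (2^k)}\rho_{k,j}(E)\le\lambda^{-2j}(u\star u)(z).$$
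Raise this to the sixth power, sum over $z$, and use (5) and $\lambda^{12}=3^5$. ∎

A *shape* is a list of integer pairs $(k_i,j_i)$, $1\le i\le R$, with $k_i\ge1$ and $0\le j_i\le k_i$. Given a shape, put
$$t_i=k_1+\dots+k_i,\quad J_i=j_1+\dots+j_i,\quad K=t_R,\quad J=J_R,$$
$$\omega_0=3^J,\qquad \omega_i=2^{t_{i-1}}3^{J-J_i}\quad(1\le i\le R),$$
where $t_0=0$. We study the congruence
$$\omega_0E_0+\omega_1E_1+\dots+\omega_RE_R\equiv0\pmod{2^K}.\tag{6}$$

**Lemma 5.** Fix $C_0$, and let $n$ be sufficiently large in terms of $C_0$. Consider a shape with $R\le C_0$ and $K\le C_0n$, and let $W\ge\max_{1\le i\le R}2^{t_i}3^{-J_i}$. Suppose that integers $E_0,\dots,E_R$ satisfy (6) and
$$|E_0|\le2^{(1-\delta)n},\qquad|E_i|<2^{k_i}\ \ (i\ge1),\qquad\sum_{i\ge1:\ E_i=0}k_i\ge n.$$
Then $|E_0|\le RW$.

*Proof.* Suppose $|E_0|>RW$. Put $x_i=\omega_iE_i$ and $x_*=-(x_0+\dots+x_R)$, so that $2^K\mid x_*$. For $i\ge1$ we have $|x_i|<3^JW$. Therefore
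$$\sum_{i=1}^R|x_i|<|x_0|,\qquad 0<|x_*|<2|x_0|.$$

Among the subsets of $\{0,\dots,R,*\}$ that contain $0$ and index a vanishing subsum, choose a minimal one, $I$. By the first inequality, $*\in I$. No proper nonempty subsum of $\sum_{i\in I}x_i$ vanishes, since otherwise that subsum or its complement would contradict minimality. In particular $x_i\ne0$ for $i\in I$.

Write $g=\gcd(x_i:i\in I)=2^u3^vg'$, with $g'$ coprime to $6$. Then $2^ug'\mid E_0$ and $2^K3^v\mid x_*$. It follows that
$$[x_0/g]\le\frac{|E_0|}{2^ug'},\qquad[x_*/g]\le\frac{|x_*|}{2^K3^v},\qquad[x_i/g]\le|E_i|<2^{k_i}\quad(i\in I\setminus\{0,*\}).$$
The $k_i$ with $E_i\neq0$ sum to at most $K-n$. Hence
$$\prod_{i\in I}[x_i/g]\le|E_0|\,2^{-n}\,|x_*/g|\le2^{-\delta n}|x_*/g|.$$

By Theorem A, the left side is at least $c|x_*/g|^{1-\eta}$, where $c>0$ depends only on $C_0$ and $\eta$. Thus
$$c\,2^{\delta n}\le|x_*|^\eta\le(2\cdot3^{C_0n}2^n)^\eta.$$
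Choose $\eta=\delta/(4C_0+4)$. The last inequality is then false for large $n$. ∎

## 4. Proof of Theorem 2

Let $\ell$ be a large integer and $n=7\ell$. It suffices to show that $S\cap(2^{n-7},2^n]$ has $O(2^{0.9239n})$ elements.

### Step 1: cutting the orbit

Let $m\in S\cap(2^{n-7},2^n]$ and put $y(t)=j_t(m)\log_23-t$. Note that $2\cdot10^6\ell\le10^6\log m$. For $t\le2\cdot10^6\ell$, the product in (3) is therefore at most $\exp(t/m^{1-\delta})\le2$. Hence
$$y(t)\ge-\delta n-1\qquad(0\le t\le2\cdot10^6\ell).\tag{7}$$

Divide the time axis into consecutive intervals of length $\lfloor\delta\ell\rfloor$. Cut each interval at the first integer point where $y$ attains its minimum on that interval, and discard parts of length zero. Call the resulting intervals *pieces*. On each piece, the minimum of $y$ is attained at an endpoint.

Let the $i$-th piece have length $k_i$, contain $j_i$ odd steps, and have offset $D_i\in\mathcal D(k_i,j_i)$. Apply (2) to this piece. The endpoint property gives $3^{r-1}2^{-p_r}\ge\min(1,3^{j_i}2^{-k_i})$. So every term of $D_i$ is at most $\max(3^{j_i},2^{k_i})$, and
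$$0\le D_i\le H_i:=\ell\,2^{k_i}\phi_i,\qquad\text{where }\phi_i=\max(1,3^{j_i}2^{-k_i}).\tag{8}$$

Call the piece *active* if $3^{j_i}\ge2^{(1-\delta)k_i}$, and *passive* otherwise. Passive pieces have $\phi_i=1$.

Go through the active pieces in order. Put their indices into a group $V_1$ until its total length is at least $\ell$. Then fill $V_2$ in the same way, and continue until $V_{12}$ is full. Each full group satisfies
$$\ell\le\sum_{i\in V_s}k_i\le(1+\delta)\ell.\tag{9}$$

We check that this process ends. Let $t\le2\cdot10^6\ell$ be the endpoint of a piece reached during the process. The active pieces before $t$ have total length at most $13\ell$, and $y$ rises by less than $0.6$ per step. On a passive piece, $y$ falls by at least $\delta$ times the length. By (7),
$$-\delta n-1\le y(t)\le7.8\ell-\delta(t-13\ell),$$
so $t\le8\cdot10^5\ell$. Consecutive endpoints differ by at most $\ell$. The process must therefore end at a time $K\le8\cdot10^5\ell$, after $R=O(1)$ pieces.

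We have assigned to $m$ a shape $(k_i,j_i)_{i\le R}$, which determines the groups $V_s$. There are $\ell^{O(1)}$ possible shapes. Fix one that occurs, and let $\mathcal N$ be the number of $m$ to which it is assigned. By (7), Lemma 5 applies to this shape with an absolute $C_0$ and $W=2^{\delta n+1}$.

Iterating (2) gives
$$2^KT^K(m)=\omega_0m+\sum_{i=1}^R\omega_iD_i,$$
so $(m,D_1,\dots,D_R)$ solves (6).

### Step 2: Cauchy–Schwarz

Put $U=V_1\cup\dots\cup V_6$ and $U'=V_7\cup\dots\cup V_{12}$. Let $Q$ consist of $0$ and the passive indices, and put $H_0=2^n$.

For a positive integer $H$, let $\psi_H(x)=\max(0,2-|x|/H)$. Then $\psi_H\ge1$ on $[-H,H]$, and
$$\sum_{x\in\mathbb Z}\psi_H(x)e(\alpha x)=\frac1H\Big|\sum_{x=1}^{2H}e(\alpha x)\Big|^2\ge0.$$
For $\xi\in\mathbb Z/2^K\mathbb Z$, define
$$\Psi(\xi)=\prod_{i\in Q}\sum_{x\in\mathbb Z}\psi_{H_i}(x)\,e\Big(\frac{\xi\omega_ix}{2^K}\Big)\ge0,\qquad
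P_U(\xi)=\prod_{i\in U}\ \sum_{\substack{D\in\mathcal D(k_i,j_i)\\D\le H_i}}e\Big(\frac{\xi\omega_iD}{2^K}\Big),$$
and define $P_{U'}$ likewise.

By orthogonality, $2^{-K}\sum_\xi\Psi P_UP_{U'}$ counts solutions of (6) with nonnegative weights. By (8), each of our solutions $(m,D_1,\dots,D_R)$ has weight at least one. Hence
$$\mathcal N\le2^{-K}\sum_\xi\Psi P_UP_{U'}\le(\mathcal N_U\mathcal N_{U'})^{1/2},\qquad\mathcal N_U:=2^{-K}\sum_\xi\Psi|P_U|^2.\tag{10}$$

We bound $\mathcal N_U$. The argument for $\mathcal N_{U'}$ is identical. Let $\Lambda$ be the set of integer solutions of (6) with $|E_i|\le2H_i$ for $0\le i\le R$ and $E_i=0$ for $i\in U'$. Write $\rho_i=\rho_{k_i,j_i}$. Orthogonality followed by Hölder's inequality gives
$$\mathcal N_U\ll\sum_{E\in\Lambda}\prod_{i\in U}\rho_i(E_i)\le\prod_{s=1}^6\Big(\sum_{E\in\Lambda}\prod_{i\in V_s}\rho_i(E_i)^6\Big)^{1/6}.\tag{11}$$

### Step 3: the fibres of $\Lambda$

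Fix $s\le6$ and fix the values of $E_i$ for $i\in V_s$. We claim that the number of points of $\Lambda$ with these values is at most
$$\ell^{O(1)}\,2^{2\delta n}\prod_{i\in U\setminus V_s}\phi_i.\tag{12}$$

Cover the range of $E_0$ by $O(2^{\delta n})$ intervals of length $2^{(1-\delta)n}$. For each $i\ge1$ outside $V_s\cup U'$, cover the range of $E_i$ by $O(\ell\phi_i)$ blocks of $2^{k_i}$ consecutive integers. Since $\phi_i=1$ for passive $i$, this gives at most
$$\ell^{O(1)}2^{\delta n}\prod_{i\in U\setminus V_s}\phi_i$$
boxes.

The difference of two solutions in one box vanishes on $V_s\cup U'$. By (9), these pieces have total length at least $7\ell=n$. Lemma 5 therefore shows that the $E_0$-coordinates of the two solutions differ by at most $RW$.

Reducing (6) modulo $2^{t_i}$ shows that $E_0,\dots,E_{i-1}$ determine $E_i$ modulo $2^{k_i}$. So within a box, a solution is determined by $E_0$. Each box thus contains at most $RW+1\ll2^{\delta n}$ solutions. This proves (12).

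### Step 4: conclusion

Insert (12) and Lemma 4 into (11). Each $i\in U$ lies outside exactly five of $V_1,\dots,V_6$, so
$$\mathcal N_U\le\ell^{O(1)}2^{2\delta n}\prod_{i\in U}(\phi_i3^{-j_i})^{5/6}\,\Theta^{k_i/6}.$$
For an active piece,
$$\phi_i3^{-j_i}=\max(3^{-j_i},2^{-k_i})\le2^{-(1-\delta)k_i}.$$
By (9), $\sum_{i\in U}k_i\le6(1+\delta)\ell$. With (10) we obtain
$$\mathcal N\le\ell^{O(1)}2^{2\delta n}\big(2^{-5+5\delta}\Theta\big)^{(1+\delta)\ell}\le\ell^{O(1)}2^{\kappa n},$$
where
$$\kappa=2\delta+\frac{(1+\delta)(6.4666+5\delta)}7<0.92384.$$
Summing over the $\ell^{O(1)}$ shapes proves Theorem 2. ∎

## 5. A bound with a logarithmic loss

**Lemma 6.** For each $N\ge1$ there is $0\le t\le10^{11}\log N$ such that $m=T^t(N)$ lies in $S$ and $T^r(N)\ge m$ for all $0\le r\le t$.

*Proof.* Put $m_0=N$. If $m_i\notin S$, let $m_{i+1}$ be the first iterate of $m_i$ that is smaller than $m_i^{1-\delta}$. It occurs within $10^6\log m_i$ steps and is smaller than all earlier iterates of $N$. This decreasing sequence ends at an element of $S$. The total time is at most
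$$10^6\sum_{i\ge0}(1-\delta)^i\log N=10^{11}\log N.\qquad∎$$

**Proposition 7.** For $X\ge2$ and $N_0\ge1$,
$$\#\{N\le X:\ T^t(N)>N_0\text{ for all }0\le t\le10^{11}\log X\}\ll X(\log X)^3N_0^{-0.0761}.$$

*Proof.* Put $L=10^{11}\log X$. To each $N$ being counted, attach $m$ and $t$ from Lemma 6, and put $j=j_t(N)$. Then $m\in S\cap(N_0,X]$ and $0\le j\le t\le L$. By (3),
$$N\le2^t3^{-j}m\le Ne^{t/m}.$$
If $N<N'\le X$ have the same triple $(m,t,j)$, it follows that
$$N'-N\le N'(1-e^{-t/m})\le XL/m.$$
So each triple arises from at most $1+XL/m\le(1+L)X/m$ integers. The total count is at most
$$(1+L)^3X\sum_{m\in S,\ m>N_0}\frac1m.$$
By Theorem 2 and dyadic summation, the last sum is $O(N_0^{-0.0761})$. ∎

## 6. Uniformity in $X$

### Mixing jointly with the number of halvings

For a function $g$ on $\mathbb Z/3^n\mathbb Z$, let $\Pi g(Y)$ be the average of $g$ over the three classes congruent to $Y$ modulo $3^{n-1}$. The operator $\Pi$ is self-adjoint and contracts $\ell^1$. It keeps exactly the Fourier modes $\xi$ with $3\mid\xi$. Put
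$$\mu_l(Y)=\mathbb P(\mathbf Z_n\equiv Y\ (\mathrm{mod}\ 3^n),\ \mathbf s_n=l).$$

**Lemma 8.** For every $A>0$, $\ \sum_l\|\mu_l-\Pi\mu_l\|_1\ll_An^{-A}$.

*Proof.* We may assume that $n$ is large. Put $n'=2\lfloor n/20\rfloor$ and $k=n-n'\ge0.9n$. Then
$$\mathbf Z_n=\mathbf Z_k+3^k2^{-\mathbf s_k}\mathbf Z',\qquad\mathbf s_n=\mathbf s_k+\mathbf s',$$
where $(\mathbf Z',\mathbf s')$ is a copy of $(\mathbf Z_{n'},\mathbf s_{n'})$ independent of $\mathbf a_1,\dots,\mathbf a_k$.

The events $\mathbf s_k<n\log_23$ and $\mathbf s_n>4n$ have exponentially small probability, by Chernoff's bound. Also $\mathbb E2^{-\mathbf a_i}=1/3$, so the real number $\mathbf Z_k$ has mean $k/3$. Hence $\mathbb P(\mathbf Z_k>n^{A+1})\le n^{-A}$. Discarding these three events changes the sum in the lemma by $O_A(n^{-A})$.

What remains is a sum of $O(n^2)$ convolutions $\alpha*\beta$ on $\mathbb Z/3^n\mathbb Z$. They are indexed by pairs $(l_1,l_2)$ with $2^{l_1}\ge3^n$ and $l_1+l_2\le4n$, and
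$$\alpha(Y)=\mathbb P(\mathbf Z_k\equiv Y,\ \mathbf s_k=l_1,\ \mathbf Z_k\le n^{A+1}),\qquad\beta(Y)=\mathbb P(3^k2^{-l_1}\mathbf Z'\equiv Y,\ \mathbf s'=l_2).$$

On the event defining $\alpha(Y)$, the number $2^{l_1}\mathbf Z_k$ is a positive integer, at most $2^{l_1}n^{A+1}$, in a fixed class modulo $3^n$. By injectivity of $F_k$, each value comes from at most one tuple, and that tuple has probability $2^{-l_1}$. Thus
$$\alpha(Y)\le2^{-l_1}+n^{A+1}3^{-n}\le2n^{A+1}3^{-n},$$
and so $3^n\sum_Y\alpha(Y)^2\le2n^{A+1}$.

Write $\hat\beta(\xi)=\sum_Y\beta(Y)e(\xi Y/3^n)$. By (4), applied with $n'$ in place of $n$, we have $\hat\beta(\xi)\ll_{A'}n^{-A'}$ for $3\nmid\xi$ and any $A'$. Cauchy–Schwarz and Plancherel give
$$\|\alpha*\beta-\Pi(\alpha*\beta)\|_1^2\le\sum_{3\nmid\xi}|\hat\alpha(\xi)|^2|\hat\beta(\xi)|^2\ll_{A'}n^{A+1-2A'}.$$
Take $A'$ large and sum over $(l_1,l_2)$. ∎

### An approximate mean value property

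Fix $N_0\ge2$. For an integer $h\ge0$ and real $x>0$, put
$$B_h=\{N\ge1\text{ odd}:\ \mathrm{Syr}^i(N)>N_0\text{ for }0\le i\le h\},\qquad G_h(x)=\frac2x\,\#(B_h\cap(0,x]).$$
Then $0\le G_h\le2$.

**Proposition 9.** Let $A>0$, $x\ge N_0^2$ and $h\ge\log x$. Then
$$G_h(x)=\sum_{a\ge1}2^{-a}G_{h-1}(3x/2^a)+O_A\big((\log x)^{-A}\big).$$

*Proof.* We may assume that $x$ is large. Put $n=\lfloor\frac1{16}\log_2x\rfloor$, so that $2\le n\le h$. For $q\in\{n-1,n\}$, define
$$g_q(z,Y)=\frac{2\cdot3^q}z\,\#\{M\in B_{h-n}:\ M\le z,\ M\equiv Y\ (\mathrm{mod}\ 3^q)\}.$$
Then $g_{n-1}(z,\cdot)=\Pi g_n(z,\cdot)$. Also $0\le g_n(z,\cdot)\le3$ when $z\ge3^n$.

Fix a tuple $a$ of length $q$ and a real $w>0$. The odd $N\le w$ with valuation vector $a$ are the integers of $(0,w]$ in one class modulo $2^{|a|+1}$. The map $\mathrm{Syr}^q$ sends them bijectively to the odd $M\equiv F_q(a)\pmod{3^q}$ with
$$F_q(a)<M\le F_q(a)+3^q2^{-|a|}w.$$
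Since $0\le F_q(a)\le3^q$, replacing this range by $0<M\le3^q2^{-|a|}w$ affects $O(1)$ values of $M$.

If $N>2^{|a|}N_0$, then $\mathrm{Syr}^i(N)>N_0$ for $0\le i\le q$. For such $N$, we have $N\in B_{h-n+q}$ if and only if $M\in B_{h-n}$. Only $O(N_0)$ members of the class are smaller. Hence the number of $N\in B_{h-n+q}\cap(0,w]$ with valuation vector $a$ is
$$\frac w2\,2^{-|a|}g_q\big(3^q2^{-|a|}w,F_q(a)\big)+O(N_0).$$

For an integer $b\ge0$, there are at most $2^b$ tuples with $|a|\le b$. Subtracting their classes from the set of all odd $N\le w$ shows that $\frac w2\mathbb P(\mathbf s_q>b)+O(2^b)$ odd $N\le w$ have $|a|>b$. Therefore
$$G_{h-n+q}(w)=\sum_{|a|\le b}2^{-|a|}g_q\big(3^q2^{-|a|}w,F_q(a)\big)+O\Big(\mathbb P(\mathbf s_q>b)+\frac{2^bN_0}w\Big).\tag{13}$$

Put $z_l=3^n2^{-l}x$ and $\mathcal E=\mathbb P(\mathbf s_n>4n)+2^{4n}N_0/x$. Then $\mathcal E\ll x^{-c}$ for some absolute $c>0$. Reversing a tuple does not change its probability, so (13) with $(q,b,w)=(n,4n,x)$ reads
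$$G_h(x)=\sum_{l\le4n}\sum_Y\mu_l(Y)g_n(z_l,Y)+O(\mathcal E).$$

Next, for each $a_1\le4n$, apply (13) with $(q,b,w)=(n-1,\,4n-a_1,\,3x/2^{a_1})$. Multiply by $2^{-a_1}$ and sum. The terms with $a_1>4n$ contribute $O(\mathcal E)$. Since
$$F_n(a_1,\dots,a_n)\equiv F_{n-1}(a_2,\dots,a_n)\pmod{3^{n-1}},$$
we obtain
$$\sum_{a_1\ge1}2^{-a_1}G_{h-1}(3x/2^{a_1})=\sum_{l\le4n}\sum_Y\mu_l(Y)\,\Pi g_n(z_l,Y)+O(\mathcal E).$$

The two main terms differ by
$$\sum_{l\le4n}\sum_Y(\mu_l-\Pi\mu_l)(Y)\,g_n(z_l,Y).$$
Here $z_l\ge3^n$, so Lemma 8 bounds this by $O_A(n^{-A})$. ∎

### Proof of Theorem 1

By enlarging $C$, we may assume that $N_0$ exceeds any given absolute constant. We may also assume $X\ge N_0$, since otherwise the set being counted is empty. Put
$$X_1=\exp(N_0^\delta)\ge N_0^2,\qquad L=\lceil10^{11}\log X\rceil,\qquad h=3L.$$
We first show that
$$G_h(x)\ll N_0^{-0.076}\qquad(0<x\le X).\tag{14}$$

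Consider the multiplicative random walk $\mathbf x_i=3^i2^{-\mathbf s_i}x$. It satisfies
$$\mathbb E(\mathbf x_i/x)^{1/2}=\Big(\frac{\sqrt3}{2\sqrt2-1}\Big)^i\le0.95^i.\tag{15}$$
Let $\tau$ be the first $i\ge0$ such that $\mathbf x_i\le X_1$ or $i=L$. For $i<\tau$ we have $\mathbf x_i>N_0^2$ and
$$\log\mathbf x_i\le\log X+L\le h-i.$$
So Proposition 9 applies at every step before $\tau$. Telescoping gives
$$G_h(x)=\mathbb E\,G_{h-\tau}(\mathbf x_\tau)+O_A\Big(\mathbb E\sum_{i<\tau}(\log\mathbf x_i)^{-A}\Big).\tag{16}$$

*The error term.* Fix an interval of length one. By the Markov property at the first visit and by (15), the expected number of visits of $\log\mathbf x_i$ to this interval is at most
$$\sum_{i\ge0}\mathbb P(\mathbf x_i/x\ge e^{-1})=O(1).$$
The error in (16) is therefore $O_A((\log X_1)^{1-A})$ for $A>1$. With $A=1+1/\delta$, this is $O(1/N_0)$.

*The main term.* If $\mathbf x_\tau>X_1$, then $\tau=L$ and $\mathbf x_L>1$. By (15), this has probability at most
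$$X^{1/2}\,0.95^L\le1/X\le1/N_0.$$

Otherwise $\mathbf x_\tau\le\min(X,X_1)$, because either $\tau=0$ or $X_1<x\le X$. Every $T$-iterate of an odd $N$, up to and including $\mathrm{Syr}^i(N)$, is a power of two times one of $N,\dots,\mathrm{Syr}^i(N)$. Since $h-\tau\ge L$, each $N\in B_{h-\tau}$ thus satisfies $T^t(N)>N_0$ for all $t\le L$. Proposition 7 now gives
$$G_{h-\tau}(\mathbf x_\tau)\ll(\log X_1)^3N_0^{-0.0761}=N_0^{3\delta-0.0761}\le N_0^{-0.076}.$$
(If $\mathbf x_\tau<2$, the left side is zero.) This proves (14).

Finally, let $N\in(X/2,X]$ and write $N=2^vN'$ with $N'$ odd. By (14), the number of such $N$ with $N'\in B_h$ is
$$\ll\sum_{v\ge0}2^{-v}XN_0^{-0.076}\ll XN_0^{-0.076}.$$

If $N'\notin B_h$, the Collatz orbit of $N$ reaches $[1,N_0]$ after at most $h$ odd steps. Each odd step multiplies by at most $4$, so at most $2h+\log_2X$ halvings occur on the way. The total number of steps is at most
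$$3h+\log_2X=9L+\log_2X\le10^{12}\log N,$$
since $N>X/2$ and $X$ is large.

This proves the required bound on $(X/2,X]$. Summing over $X,X/2,X/4,\dots$ completes the proof. ∎

### Proof of Corollary 3

(a) For each fixed $N_0$, all but finitely many $N$ have $f(N)>N_0$. So the exceptional set has upper density at most $CN_0^{-0.076}$. Let $N_0\to\infty$.

(b) Apply Theorem 1 on $(X/2,X]$ with $N_0=(X/2)^\theta$, and sum dyadically.

(c) Each of these sets is forward invariant, and $T$ is injective on it. So an element $N\le X$ is determined by the pair $(m,t)$ of Lemma 6. By Theorem 2, there are $O(X^{0.9239}\log 2X)$ such pairs. ∎

## References

1. F. Benhamouda, A. Degwekar, Y. Ishai and T. Rabin, *On the local leakage resilience of linear secret sharing schemes*, CRYPTO 2018.
2. C. J. Everett, *Iteration of the number-theoretic function $f(2n)=n$, $f(2n+1)=3n+2$*, Adv. Math. 25 (1977), 42–45.
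3. J.-H. Evertse, *On sums of $S$-units and linear recurrences*, Compositio Math. 53 (1984), 225–244.
4. M. V. P. Garcia and F. A. Tal, *A note on the generalized $3n+1$ problem*, Acta Arith. 90 (1999), 245–250.
5. M. Inselmann, *An approximation of the Collatz map and a lower bound for the average total stopping time*, arXiv:2402.03276.
6. J. C. Lagarias, *The $3x+1$ problem and its generalizations*, Amer. Math. Monthly 92 (1985), 3–23.
7. K. Mahler, *On the fractional parts of the powers of a rational number (II)*, Mathematika 4 (1957), 122–124.
8. L. Mazur, *Natural-density almost-bounded Collatz orbits in logarithmic time*, preprint, version 2, July 2026.
9. Nashida, *A power-saving bound, uniform in the endpoint, for Collatz orbits that stay above a fixed barrier*, preprint, revision r8, September 2026.
10. A. Petojević and S. Tamura, *Coalescence of orbits, natural density of invariant sets and primes for Collatz-type maps*, arXiv:2611.39424.
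11. I. A. Shaik, *Polylogarithmic descent for almost all Collatz orbits in natural density*, preprint, 2026 (cited from memory; no result of it is used).
12. T. Tao, *Almost all orbits of the Collatz map attain almost bounded values*, Forum Math. Pi 10 (2022), e12; arXiv:1909.03562.
13. R. Terras, *A stopping time problem on the positive integers*, Acta Arith. 30 (1976), 241–252.
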